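\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\coh}{coh}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sHom}{\underline{\Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Stabilizer States and $n$-Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bravyi, Fattal and Gottesman, extended by Looi and Griffiths, uses local Clifford operators to break every tripartite stabilizer state of squarefree local dimension into single qudits, EPR pairs and GHZ states. We determine exactly when a finite list of this kind exists: for $m\ge 2$ parties and local dimension $p^n$, it exists if and only if $2^mn<16$. When $2^mn>16$, the number of classes on $N$ qudits per party is $e^{\Theta(N^2)}$. In the two borderline cases with $n>1$, we use $n$-complexes to parametrize the CSS states by sheaves on a tubular weighted projective line. For odd $p$, we deduce that the number of all classes on the borderline is $e^{\Theta(N)}$.
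\end{abstract}

\maketitle

\section{Introduction}

Stabilizer states arose in quantum error correction \cite{Got} and are a standard testing ground for the theory of multipartite entanglement. Such a state is shared among $m$ parties, each of whom holds several qudits of dimension $D$ and may apply Clifford operators to them. In algebraic terms, one studies Lagrangian subgroups of an orthogonal sum of $m$ symplectic $\Z/D$-modules, up to the action of the $m$ symplectic groups.

For $m=3$ and $D=2$, Bravyi, Fattal and Gottesman \cite{BFG} proved that every state is equivalent to a tensor product of single qubits, EPR pairs and GHZ states. Looi and Griffiths \cite{LG} extended this to squarefree $D$ and left the other dimensions open. Wong and Jiang \cite{WJ} obtained a tripartite decomposition for every $D$, but they allow local unitaries outside the Clifford group. For four or more parties, Englbrecht, Kraft and Kraus \cite{EKK} showed that no finite list suffices, even for qubits. Two questions remain. For which $m$ and $D$ are there only finitely many indecomposable states under local Clifford operators? And when there are infinitely many, can they still be classified?

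It suffices to treat $D=p^n$. We show that both questions are governed by the number $2^mn$ (Theorem \ref{main}). The list is finite exactly when $2^mn<16$. Thus the squarefree hypothesis of Looi and Griffiths cannot be weakened, and even two parties admit no finite list once $p^4$ divides $D$. When $2^mn>16$, the states are as numerous as pairs of matrices up to similarity.

The borderline consists of $(m,n)=(4,1)$, $(3,2)$ and $(2,4)$. The first of these leads to the four subspace problem. In the other two, we parametrize the linear data underlying a state by sheaves on the weighted projective lines of types $(3,3,3)$ and $(2,4,4)$ (Corollary \ref{codes}). These data determine a CSS state, and for odd $p$ they determine any state up to one binary choice for each indecomposable summand. For $p=2$ we do not control this last step, so on the borderline our upper bound covers only the CSS states.

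The linear problem is a relative of Birkhoff's problem on subgroups of abelian $p$-groups \cite{Bir}. For $k[x]/(x^n)$ in place of $\Z/p^n$, Simson \cite{Sim} found the representation type of chains of submodules, and the role of tubular categories was uncovered by Ringel and Schmidmeier \cite{RS} and by Kussin, Lenzing and Meltzer \cite{KLM}. Over $\Z/p^3$, monomorphism categories were treated by Gao, K\"ulshammer, Kvamme and Psaroudakis \cite{GKKP}, whose results also give our finite linear cases. For recent work on Birkhoff's problem itself, see Schlegel \cite{Sch}. We compare the two rings by choosing filtrations whose associated graded objects are $n$-complexes, and improving them by elementary modifications in the manner of Langton \cite{Lan}.

Section \ref{notation} fixes terminology and records the results we quote. Section \ref{linear} passes from states to modules over a ring of diagrams, and Section \ref{complexes} classifies these modules by $n$-complexes. In Section \ref{type} we prove the main theorem and give an example.

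\section{Definitions and Notation}
\label{notation}

\subsection{Stabilizer States}

The Hilbert space of $N$ qudits of dimension $D$ has a basis $|u\rangle$ indexed by $u\in(\Z/D)^N$. To $v=(a,b)\in(\Z/D)^{2N}$ one attaches the \textbf{Pauli operator}
$$W_v|u\rangle=e^{2\pi i\,b\cdot u/D}|u+a\rangle.$$
A subgroup $L\subseteq(\Z/D)^{2N}$ is \textbf{Lagrangian} if $L=L^\perp$ for the standard alternating form. The $W_v$ with $v\in L$ then commute, and their joint eigenspaces are lines, permuted transitively by the Pauli operators. These lines are the \textbf{stabilizer states}, and each of them determines $L$.

A \textbf{Clifford operator} is a unitary which normalizes the set of scalar multiples of Pauli operators. It induces a symplectic automorphism of $(\Z/D)^{2N}$, and every symplectic automorphism arises in this way \cite{HDD}. Hence, if the qudits are divided among $m$ parties, the classes of stabilizer states under local Clifford operators are the orbits of Lagrangian subgroups under the product of the $m$ symplectic groups. By the Chinese Remainder Theorem, this orbit problem is the product of the problems for the prime power factors of $D$.

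From now on $m\ge2$, $R=\Z/p^n$ and $k=\Z/p$. We write $\ell(G)$ for the length of a finite abelian group $G$. Recall that free $R$-modules are injective, and that a free $R$-module of finite rank with a nondegenerate alternating form has a symplectic basis.

\begin{definition}
A \textbf{state} consists of free $R$-modules $V_1,\dots,V_m$ of finite rank, nondegenerate alternating forms $\beta_i$ on $V_i$, and a Lagrangian subgroup $L$ of the orthogonal sum $\bigoplus V_i$. An isomorphism of states is a tuple of isometries matching the Lagrangian subgroups. A nonzero state is \textbf{indecomposable} if it is not an orthogonal sum of two nonzero states.
\end{definition}

Orthogonal sums correspond to tensor products of stabilizer states.

\subsection{$n$-Complexes}

Let $A$ be a finite-dimensional $k$-algebra of finite global dimension, and let $n\ge2$. For us, an \textbf{$n$-complex} is a finitely generated graded module over $A[x]/(x^n)$, with $\deg x=1$, which is projective over $A$. The grading shift is $X(j)_i=X_{i+j}$.

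We quote the following from Iyama, Kato and Miyachi \cite[Sections 2 and 4]{IKM}. The $n$-complexes form a Frobenius category whose projective-injective objects are the projective graded modules. Its stable category is the homotopy category $K^b_n(\proj A)$. Writing $\Sigma$ for the suspension, we therefore have $\Ext^i(X,Y)=\Hom_{K^b_n}(X,\Sigma^iY)$ for $i\ge1$. Moreover,
\begin{equation}
\label{ikm}
\Sigma^2\cong(n)\qquad\text{and}\qquad K^b_n(\proj A)\simeq D^b(A\otimes kA_{n-1}),
\end{equation}
where $kA_r$ is the path algebra of the linear quiver with $r$ vertices.

\subsection{Tubular Weighted Projective Lines}

Let $(a,b,c)$ be $(3,3,3)$ or $(2,4,4)$, and let $\X=\X(a,b,c)$ be the weighted projective line of Geigle and Lenzing \cite{GL} over $k$. A nonzero coherent sheaf has a slope in $\mathbb{Q}\cup\{\infty\}$, the ratio of its degree and rank. The Serre functor of $D^b(\coh\X)$ is $\tau\Sigma$, and $\tau$ preserves slopes. We need three facts.

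\begin{itemize}
\item[(T1)] $D^b(\coh\X)\simeq D^b(kA_{a-1}\otimes kA_{b-1}\otimes kA_{c-1})$.
\item[(T2)] Every indecomposable object of $D^b(\coh\X)$ is a shift of a semistable sheaf. The indecomposable sheaves of a given slope form pairwise orthogonal tubes. If $F,F'$ are indecomposable and $F$ has the smaller slope, then $\Hom(F,\tau^jF')\ne0$ for some $j$.
\item[(T3)] For each slope there is an autoequivalence of $D^b(\coh\X)$, acting on degree and rank by an element of $SL_2(\Z)$, which identifies the semistable sheaves of that slope with the torsion sheaves.
\end{itemize}

For (T1), see \cite{KLM}, and \cite{HIMO} for arbitrary fields. For (T2) and (T3), see \cite{GL,LM}, and \cite{BS} for finite fields.

\section{The Category of Codes}
\label{linear}

\subsection{Codes and Forms}

We begin by forgetting the alternating forms.

\begin{definition}
A \textbf{code} $C=(V_1,\dots,V_m;L)$ consists of free $R$-modules $V_i$ of finite rank and a subgroup $L\subseteq\bigoplus V_i$. A morphism is a tuple of linear maps $V_i\to V_i'$ carrying $L$ into $L'$. The \textbf{dual} code is $C^*=(V_1^*,\dots,V_m^*;L^\perp)$.
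\end{definition}

Morphism sets are finite and idempotents split, so codes form a Krull--Schmidt category. Also $C^{**}=C$. A state is the same thing as a code $C$ with an alternating isomorphism $\beta:C\to C^*$.

The hyperbolic form makes $C\oplus C^*$ into a state $H(C)$, called a \textbf{CSS state}. The corresponding vector is $\sum_{u\in L}|u\rangle$. Since $H(C^*)\cong H(C)$, the Krull--Schmidt theorem shows that $H(C)\cong H(C')$ if and only if $C'$ is obtained from $C$ by dualizing some indecomposable summands.

The next proposition is an instance of the theory of Quebbemann, Scharlau and Schulte \cite{QSS}.

\begin{proposition}
\label{forms}
1) The code underlying an indecomposable state is a sum of at most two indecomposable codes.

2) Let $p$ be odd. A code with $u$ pairwise non-isomorphic indecomposable summands underlies at most $2^u$ isomorphism classes of states.
\end{proposition}

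\begin{proof}
1) Write $C=\bigoplus C_j$ with $C_j$ indecomposable, and let $\beta_{ij}:C_j\to C_i^*$ be the components of $\beta$. Some $\beta_{ij}$ is an isomorphism, and then so is $\beta_{ji}=-\beta_{ij}^*$. If we can take $i=j$, let $C'=C_i$; otherwise let $C'=C_i\oplus C_j$. Let $\iota:C'\to C$ be the inclusion. In both cases $\iota^*\beta\iota$ is invertible modulo the radical, hence invertible. The orthogonal projection onto $C'$ is then the morphism of codes $\iota(\iota^*\beta\iota)^{-1}\iota^*\beta$. Thus $C'$ is an orthogonal summand of the state, and $C=C'$.

2) Fix one state $(C,\beta)$, and let $\dagger$ be the adjoint involution on the finite ring $E=\End(C)$. The states on $C$ are given by the forms $\beta a$ with $a=a^\dagger$ invertible. Isomorphism corresponds to congruence, $a\sim g^\dagger ag$.

Self-adjoint units $a,a'$ which agree modulo $\rad E$ are congruent. Indeed, after replacing $\beta$ by $\beta a$ we may assume $a=1$ and $a'=1+r$, with $r$ self-adjoint and nilpotent. As $p$ is odd, the binomial series gives a self-adjoint square root of $1+r$.

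We may therefore replace $E$ by $E/\rad E$, a product of $u$ matrix algebras over finite fields. Two factors exchanged by $\dagger$ contribute one class. A factor preserved by $\dagger$ contributes the classes of nondegenerate symmetric, alternating or hermitian forms of one fixed type and dimension, and there are at most two of these.
\end{proof}

\subsection{Systems of Subgroups}

\begin{definition}
A \textbf{system} $(L;K_1,\dots,K_m)$ is a finite $R$-module $L$ with subgroups $K_i$ such that $\bigcap K_i=0$. Its length is $\ell(L)$. The system of a code is given by $K_i=\ker(L\to V_i)$.
\end{definition}

\begin{lemma}
\label{systems}
A code is determined up to isomorphism by its system and the ranks of the $V_i$. A system of length $l$ comes from a code with any prescribed ranks that are at least $l$. The indecomposable codes with $L\ne0$ correspond bijectively to the indecomposable systems, and there are $m$ indecomposable codes with $L=0$.
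\end{lemma}

\begin{proof}
Given a system $S$, let $C(S)$ be the code in which $V_i$ is an injective hull of $L/K_i$. It has system $S$, its ranks are at most $\ell(L)$, and $C(S\oplus S')\cong C(S)\oplus C(S')$. In any code with system $S$, the module $V_i$ is the direct sum of an injective hull of $L/K_i$ and a free module. So that code is the sum of $C(S)$ and a code with $L=0$. All the assertions follow.
\end{proof}

\subsection{Monic Modules}

In this subsection $m\in\{2,3\}$. For $m=2$, let $B$ be the path ring over $\Z$ whose modules are the diagrams $K_1\to L\leftarrow K_2$. For $m=3$, let $B$ be the ring whose modules are the diagrams
$$J_i\longrightarrow Z\longrightarrow K_j\longrightarrow L\qquad(1\le i,j\le3)$$
in which each composite $J_i\to Z\to K_i$ is zero and the three composites $Z\to K_j\to L$ sum to zero. Put $B_k=B\otimes k$ and $\Lambda=B\otimes R$.

To a $B$-module $G$ and a vertex $v$ we attach a complex $T_v(G)$, whose last term is the group at $v$, placed in homological degree $0$. For $m=2$ these complexes are
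$$K_i,\qquad K_1\oplus K_2\to L,$$
and for $m=3$ they are
$$J_i,\qquad \textstyle\bigoplus J_i\to Z,\qquad J_i\to Z\to K_i,\qquad Z\to\bigoplus K_i\to L.$$
In keeping with \cite{LZ}, we call $G$ \textbf{monic} if no $T_v(G)$ has homology in positive degrees. Monic modules are closed under extensions.

\begin{lemma}
\label{monic}
1) The category of finite monic $\Lambda$-modules is equivalent to the category of systems. A system of length $l$ corresponds to a module of length at most $10l$.

2) $B$ is free over $\Z$, and $B_k$ has global dimension at most $2$. Projective modules over $B_k$ or $\Lambda$ are monic.

3) Every finite monic $\Lambda$-module $G$ fits into an exact sequence $0\to G\to P_1\to P_0\to G\to0$ with $P_0,P_1$ finite projective $\Lambda$-modules.
\end{lemma}

\begin{proof}
1) This is clear for $m=2$. For $m=3$, the last two kinds of complexes are exact in positive degrees precisely when
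$$Z=\ker(\textstyle\bigoplus_jK_j\to L)\qquad\text{and}\qquad J_i=\ker(\bigoplus_{j\ne i}K_j\to L).$$
The kernel of $\bigoplus J_i\to Z$ is then isomorphic to $K_1\times_LK_2\times_LK_3$. This vanishes if and only if the maps $K_i\to L$ are injective and their images have zero intersection.

2) We list the indecomposable projective $B$-modules $P_w$. The module $P_L$ is $\Z$ at $L$, and $P_{K_i}$ is $\Z$ at $K_i$ and $L$. For $m=3$, the module $P_Z$ is $\Z$ at $Z$ and at each $K_j$, and is $\Z^3/(1,1,1)$ at $L$. The module $P_{J_i}$ is $\Z$ at $J_i$, at $Z$ and at each $K_j$ with $j\ne i$, and is $\Z^2/(1,1)$ at $L$.

All these groups are free. By inspection $T_v(P_w)$ is acyclic for $v\ne w$, while $T_v(P_v)=\Z$. Thus $T_v(B)$ is a projective resolution of the right module $\Z$ at $v$. It remains a resolution after tensoring with $k$ or $R$, which gives the claims.

3) Over the semiperfect ring $B\otimes\Z_p$, the Tor groups of the simple right module at $v$ with $G$ are the homology groups of the cone of $p$ on $T_v(G)$. They vanish above degree $1$, so $G$ has a projective resolution $0\to F_1\to F_0\to G\to0$. Now tensor with $R$ and use $\operatorname{Tor}_1^{\Z_p}(G,R)=G$.
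\end{proof}

\section{Monic Modules and $n$-Complexes}
\label{complexes}

Throughout this section, $(m,n)$ is one of $(2,2)$, $(2,3)$, $(2,4)$, $(3,2)$, and $\K=K^b_n(\proj B_k)$. We shall match the non-projective indecomposable monic $\Lambda$-modules with the orbits of the shift $(1)$ on the indecomposable objects of $\K$.

\subsection{Phases}

\begin{proposition}
\label{identify}
In the four cases, $\K$ is equivalent to $D^b(kA_3)$, $D^b(kE_6)$, $D^b(\coh\X(2,4,4))$ and $D^b(\coh\X(3,3,3))$, respectively.
\end{proposition}

\begin{proof}
We use three derived equivalences found in \cite{Lad}: between $kA_2\otimes kA_2$ and $kD_4$, between $kA_2\otimes kA_3$ and $kE_6$, and between $\End(kQ\oplus\tau^{-1}kQ)$ and $kQ\otimes kA_2$, for an acyclic quiver $Q$ with no nonzero projective-injective representation.

For $m=2$, the algebra $B_k$ is a path algebra of type $A_3$. For $m=3$, the relations of $B_k$ are the mesh relations of the first two slices of the Auslander--Reiten quiver of the three subspace quiver $Q$. Up to passing to the opposite algebra, $B_k$ is therefore $\End(kQ\oplus\tau^{-1}kQ)$, which is derived equivalent to $(kA_2)^{\otimes3}$. Now apply (\ref{ikm}) and (T1).
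\end{proof}

\begin{lemma}
\label{phase}
There is a function $\phi$ from the indecomposable objects of $\K$ to a totally ordered set with the following properties.

1) If $\Hom_\K(X,Y)\ne0$, then $\phi(X)\le\phi(Y)\le\phi(\Sigma X)$.

2) Every autoequivalence of $\K$ preserves the relation $\phi(X)<\phi(Y)$.

3) The sequence $\phi(\Sigma^iX)$, $i\in\Z$, is strictly increasing and unbounded in both directions.
\end{lemma}

\begin{proof}
In the Dynkin cases, let $\phi$ be an integer-valued function which increases by $1$ along every arrow of the Auslander--Reiten quiver. Nonzero morphisms do not decrease $\phi$. An autoequivalence changes $\phi$ by a constant, which is $-2$ for $\tau$ and the Coxeter number for $\Sigma$.

In the tubular cases, let $\phi(\Sigma^iF)$ be the pair consisting of $i$ and the slope of $F$, ordered lexicographically. Again nonzero morphisms do not decrease $\phi$. By (T2) and Serre duality, $\phi(X)<\phi(Y)$ holds exactly when there is a chain of nonzero morphisms between indecomposables from $X$ to $Y$, but none from $Y$ to $X$. This gives 2), and 3) is clear.

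In all cases, the second inequality in 1) follows from the first by Serre duality.
\end{proof}

We call $\phi(X)$ the \textbf{phase} of $X$. Since $(n)\cong\Sigma^2$, properties 2) and 3) show that $\phi(X(j))$ is also strictly increasing in $j$ and unbounded in both directions. Fix an indecomposable $E\in\K$. Let $\W\subseteq\K$ consist of the finite sums of indecomposables $X$ with
$$\phi(E)\le\phi(X)<\phi(E(1)).$$
Each orbit of $(1)$ on indecomposables meets $\W$ exactly once. For indecomposable $X,Y\in\W$ and $j\ge1$ we have $\phi(Y(-j))<\phi(X)<\phi(Y(j))$. Hence, for all $X,Y\in\W$ and $j\ge1$,
\begin{align}
\Hom_\K(X,\Sigma^iY(j))&=0\qquad(i\ge1),\label{up}\\
\Hom_\K(X,\Sigma^iY(-j))&=0\qquad(i\le0).\label{down}
\end{align}

\subsection{Models}

Consider the Rees ring
$$\widetilde\Lambda=\bigoplus_{j\in\Z}p^{\max(j,0)}\Lambda\,t^{-j},\qquad\deg t=-1.$$
It is noetherian, $t$ is a central non-zero-divisor, and $\widetilde\Lambda/t\widetilde\Lambda=B_k[x]/(x^n)$. All $\widetilde\Lambda$-modules below are graded and finitely generated. They vanish in large degrees, so $tM=M$ implies $M=0$.

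For such a module $M$, put $\overline M=M/tM$, and let $M^\circ$ be the colimit of the maps $t:M_j\to M_{j-1}$. The functor $M\mapsto M^\circ$ to $\Lambda$-modules is exact and preserves projectives, and $M(1)^\circ=M^\circ$.

\begin{definition}
A \textbf{model} is a $\widetilde\Lambda$-module $M$ such that $t$ acts injectively and $\overline M$ is an $n$-complex. It is \textbf{balanced} if $\overline M$, as an object of $\K$, lies in $\W$.
\end{definition}

A model is thus a finite filtration of $M^\circ$ by submodules $M_j$, whose factors $M_j/M_{j+1}$ are projective $B_k$-modules. In particular $M^\circ$ is monic and $\ell(M^\circ)=\ell(\overline M)$. Projective $\widetilde\Lambda$-modules are balanced models, and every projective $n$-complex is the reduction of one.

The next two lemmas are graded versions of standard lifting arguments; compare \cite{ADS}.

\begin{lemma}
\label{liftmaps}
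Let $M,M'$ be models and $f:\overline M\to\overline{M'}$ a morphism of $n$-complexes.

1) If $M$ and $M'$ are balanced, then $f$ lifts to a morphism $M\to M'$. If $f$ is an isomorphism, so is the lift.

2) If $f$ is zero in $\K$, then it has a lift which factors through a projective module.
\end{lemma}

\begin{proof}
Suppose that $\Ext^1(\overline M,\overline{M'}(j))=0$ for all $j\ge1$. A projective resolution $P_\bullet$ of $M$ reduces to one of $\overline M$, so $\Ext^1_{\widetilde\Lambda}(M,\overline{M'}(j))=0$ as well. For $j\gg0$ we have $\Hom(P_1,M'(j))=0$, whence $\Ext^1(M,M'(j))=0$. Descending induction using the sequences
$$0\to M'(j+1)\xrightarrow{\ t\ }M'(j)\to\overline{M'}(j)\to0$$
gives $\Ext^1(M,M'(1))=0$. So $f$ lifts.

By (\ref{up}), this applies in 1). A lift of an isomorphism has cokernel with zero reduction, so it is onto. As $t$ is injective on $M'$, its kernel also has zero reduction, and vanishes.

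The hypothesis holds too whenever $M$ or $M'$ is projective. For 2), factor $f$ through a projective $n$-complex and lift both factors.
\end{proof}

\begin{lemma}
\label{liftobjects}
Every $n$-complex $X$ lying in $\W$ is the reduction of a model.
\end{lemma}

\begin{proof}
Lift the terms and the differentials of a projective resolution of $X$ to projective modules $P_i$ and maps $d:P_i\to P_{i-1}$. Suppose $d^2=t^r\theta$ with $r\ge1$. Then $\theta$ commutes with $d$, so its reduction defines an element of $\Ext^2(X,X(r))$. This group is zero by (\ref{up}). Hence $\theta\equiv dh+hd$ modulo $t$ for some maps $h:P_i\to P_{i-1}(r)$, and the square of $d-t^rh$ is divisible by $t^{r+1}$.

For fixed $i$ we have $\Hom(P_i,P_{i-1}(r))=0$ when $r\gg0$. So repeating this correction changes each differential finitely often, and we may assume $d^2=0$. The long exact sequence for multiplication by $t$ now shows that $t$ is injective on $H_0(P_\bullet)$, with cokernel $X$.
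\end{proof}

We write $\sHom$ for morphisms modulo those which factor through a projective module.

\begin{lemma}
\label{faithful}
For balanced models $M,M'$, the map $\sHom(M,M')\to\sHom_\Lambda(M^\circ,M'^\circ)$ is bijective.
\end{lemma}

\begin{proof}
Choose a surjection $\pi:P\to M'$ with $P$ projective. Its kernel $M''$ is a model, and $\overline{M''}\cong\Sigma^{-1}\overline{M'}$ in $\K$. A morphism to $M'$ factors through a projective if and only if it factors through $\pi$, and likewise for $M'^\circ$. The filtrations involved are finite, so $\sHom_\Lambda(M^\circ,M'^\circ)$ is the colimit of the maps
$$t:\sHom(M,M'(1-j))\to\sHom(M,M'(-j)),\qquad j\ge1.$$
We show that each of these is bijective.

Let $f:M\to M'(-j)$. Its reduction is zero in $\K$ by (\ref{down}). By Lemma \ref{liftmaps}, we can subtract a map factoring through a projective and make $f$ divisible by $t$. This proves surjectivity.

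Now let $g:M\to M'(1-j)$ satisfy $tg=\pi h$ for some $h:M\to P(-j)$. The reduction of $h$ lands in $\overline{M''}(-j)$. As a map to $\overline{M''}(-j)$ it is zero in $\K$, by (\ref{down}), so it lifts to some $h':M\to M''(-j)$. Then $h-h'=th''$ for some $h''$, and $g=\pi h''$. This proves injectivity.
\end{proof}

It remains to produce balanced models. The following argument is patterned on Langton's \cite{Lan}.

\begin{lemma}
\label{balance}
For every finite monic $\Lambda$-module $G$ there is a balanced model $M$ such that $M^\circ\cong G$ up to projective summands and $\ell(\overline M)\le\ell(\Lambda)^2\ell(G)$.
\end{lemma}

\begin{proof}
Let $\widetilde G=\bigoplus_jp^{\max(j,0)}G\,t^{-j}$. Choose an exact sequence
$$0\to M\to F_1\to F_0\to\widetilde G\to0$$
with $F_0$ free of rank at most $\ell(G)$ and $F_1$ free of rank at most $\ell(\Lambda)\ell(G)$. It stays exact modulo $t$. Since $B_k$ has global dimension at most $2$, the module $M$ is a model, and it satisfies the bound on length. By Lemma \ref{monic} and Schanuel's lemma, $M^\circ$ and $G$ agree up to projective summands. We shall now change $M$ without changing $M^\circ$, and hence without changing $\ell(\overline M)$.

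By the phases of $M$ we mean those of the non-projective indecomposable summands of $\overline M$. After a shift, they are all less than $\phi(E(1))$. Suppose the least of them, $\phi_0$, is less than $\phi(E)$. Write $\overline M=Q\oplus Q'$, where $Q$ collects the summands of phase $\phi_0$, and let $M'$ be the kernel of $M\to Q$. Then $tM\subseteq M'\subseteq M$, so $M'^\circ=M^\circ$. The submodule $tM/tM'$ of $\overline{M'}$ gives an exact sequence
$$0\to Q(1)\to\overline{M'}\to Q'\to0.$$
Thus $M'$ is a model. In $\K$, each indecomposable summand of $\overline{M'}$ has a nonzero morphism both to and from $Q(1)\oplus Q'$. By Lemma \ref{phase}, all phases of $M'$ lie strictly between $\phi_0$ and $\phi(E(1))$.

Since $k$ is finite, there are only finitely many indecomposable $n$-complexes of length at most $\ell(\overline M)$, up to shift. Only finitely many of their shifts have phases in a given bounded interval. So the procedure stops, and it stops at a balanced model.
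\end{proof}

\subsection{The Classification}

\begin{theorem}
\label{bijection}
The non-projective indecomposable finite monic $\Lambda$-modules correspond bijectively to the orbits of $(1)$ on the indecomposable objects of $\K$. The orbit corresponding to $G$ contains an $n$-complex of length at most $\ell(\Lambda)^2\ell(G)$.
\end{theorem}

\begin{proof}
Consider three monoids of isomorphism classes: finite monic modules up to projective summands, balanced models up to projective summands, and objects of $\W$. By Lemmas \ref{faithful} and \ref{balance}, the map $M\mapsto M^\circ$ identifies the second with the first. The map $M\mapsto\overline M$ from the second to the third is onto by Lemma \ref{liftobjects}. It is injective by Lemma \ref{liftmaps}, because $n$-complexes which are isomorphic in $\K$ become isomorphic after adding projective summands. Now compare the indecomposable elements. The bound comes from Lemma \ref{balance}.
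\end{proof}

\begin{corollary}
\label{codes}
1) For $(m,n)=(2,2)$ and $(2,3)$ there are $11$ and $29$ indecomposable codes, respectively.

2) For $(m,n)=(3,2)$, all but $11$ of the indecomposable codes correspond bijectively to the indecomposable coherent sheaves on $\X(3,3,3)$.

3) For $(m,n)=(2,4)$, all but $5$ of the indecomposable codes correspond bijectively to the orbits of indecomposable objects of $D^b(\coh\X(2,4,4))$ under an autoequivalence whose fourth power is $\Sigma^2$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{bijection} with Proposition \ref{identify} and Lemmas \ref{systems} and \ref{monic}. The codes not accounted for are the $m$ codes with $L=0$ and those given by the $3$ or $8$ indecomposable projective modules. For $n=2$, the functors $(1)$ and $\Sigma$ agree on objects, and $D^b(kA_3)$ has $6$ orbits. The category $D^b(kE_6)$ has $72$ indecomposables modulo $\Sigma^2=(3)$, hence $24$ modulo $(1)$.
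\end{proof}

\section{The Representation Type of Stabilizer States}
\label{type}

We return to arbitrary $m\ge2$ and $n\ge1$. Implied constants may depend on $m$, $n$ and $p$.

\subsection{Counting Systems}

\begin{proposition}
\label{upper}
If $2^mn=16$, there are $e^{O(l)}$ isomorphism classes of systems of length at most $l$.
\end{proposition}

\begin{proof}
There are at most $2^l$ compositions of integers at most $l$, so it suffices to bound the number of indecomposable systems. For $(m,n)=(4,1)$ these are representations of a quiver of type $\widetilde D_4$, and the bound follows from their classification \cite{DR}.

In the other two cases, Theorem \ref{bijection} reduces us to counting, modulo $\Sigma^2$, the indecomposable objects of $\K\simeq D^b(\coh\X)$ represented by $n$-complexes of length $O(l)$. Such a complex is an iterated extension of $O(l)$ indecomposable complexes concentrated in one degree, and modulo $(n)=\Sigma^2$ there are finitely many of those. So its rank and degree are $O(l)$. This leaves $O(l^2)$ slopes. For each slope, (T3) identifies the sheaves in question with indecomposable torsion sheaves of degree $O(l)$. Such a sheaf is determined by its length and its simple socle, which is supported at a closed point of $\mathbb{P}^1_k$ of degree $O(l)$. There are $e^{O(l)}$ choices.
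\end{proof}

\begin{proposition}
\label{lower}
For every $s\ge1$ there is a family of pairwise non-isomorphic systems of length $O(s)$, with at least $p^s$ members if $2^mn=16$, and at least $p^{s^2}$ members if $2^mn>16$.
\end{proposition}

\begin{proof}
A system for $(m,n)$ is also one for $(m,n+1)$, and it gives one for $(m+1,n)$ on setting $K_{m+1}=L$. So for $2^mn>16$ we need only treat $(5,1)$, $(4,2)$, $(3,3)$ and $(2,5)$.

Let $F=k^s$. In these four cases we attach a system to each pair $A,A'\in\End(F)$, and in the three borderline cases to each single $A$. We do so in such a way that isomorphic systems come from simultaneously similar matrices. This suffices, since there are at least $p^s$ similarity classes of matrices and at least $p^{2s^2}/|GL_s(k)|\ge p^{s^2}$ classes of pairs.

\emph{The cases with $m\ge3$.} Given $k$-spaces $U_1\supseteq\dots\supseteq U_n$, there is an $R$-module $L$ with socle $U_1$ and $U_1\cap p^{j-1}L=U_j$. Isomorphisms preserve these subspaces. Write $\Gamma_A$ for the graph of a linear map $A$. Take $U_1=F\oplus F$ and
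$$K_1=F\oplus0,\qquad K_2=0\oplus F,\qquad K_3=\Gamma_{\mathrm{id}}.$$
An automorphism of $U_1$ preserving these three subspaces has the form $g\oplus g$. The following further choices therefore have the required property:
$$
\begin{array}{ll}
(4,1):\ K_4=\Gamma_A,\qquad & (5,1):\ K_4=\Gamma_A,\ K_5=\Gamma_{A'},\\
(3,2):\ U_2=\Gamma_A, & (4,2):\ K_4=\Gamma_A,\ U_2=\Gamma_{A'}.
\end{array}
$$

For $(3,3)$, replace $F$ by $F^3$, and put
$$T(v_1,v_2,v_3)=(v_2+Av_3,\ A'v_3,\ v_1),\qquad Y=F\oplus F\oplus0.$$
Let $U_2=\Gamma_T$ and $U_3=\Gamma_{T|_Y}$. The system determines $(T,Y)$ up to conjugation. Now $Y\cap T^{-1}Y$ is the second summand of $F^3$. The map $T$ carries it identically onto the first summand, and the first identically onto the third. So $(T,Y)$ determines $(A,A')$ up to similarity.

\emph{The cases with $m=2$.} Write $G_a=(\Z/p^a)^s$. Let $u:G_a\to G_{a+1}$ be multiplication by $p$, let $d:G_a\to G_{a-1}$ be the projection, and lift $A,A'$ to integer matrices. For $n=5$, put $K_1=K_2=G_1\oplus G_3$, and define $f_i:K_i\to G_2\oplus G_2\oplus G_4$ by
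$$f_1(a,b)=(ua+db,\ ua,\ ub),\qquad f_2(a,b)=(ua,\ uAa+db,\ uA'b).$$
For $n=4$, omit the last component. Let $L$ be the sum of the target and $R^{4s}$. Map $K_1\oplus K_2$ to $L$ by $(f_1,f_2)$ together with any embedding into $R^{4s}$. This is a system.

The groups $K_i$ and $L$ have no isomorphic indecomposable summands, so the inclusions $K_i\to L$ lie in the radical of the category of finite $R$-modules. The space $\rad/\rad^2$ from $\Z/p^a$ to $\Z/p^b$ is spanned by $u$ or $d$ when $|a-b|=1$, and is zero otherwise. Modulo $\rad^2$, the inclusions are therefore given by linear maps between the multiplicity spaces of the cyclic summands. An isomorphism of systems induces an isomorphism of these diagrams of vector spaces.

In the multiplicity space $F\oplus F$ of $\Z/p^2$ in $L$, the four incoming maps have images $F\oplus0$, $0\oplus F$, $\Gamma_{\mathrm{id}}$ and $\Gamma_A$. An isomorphism thus acts there by $g\oplus g$, where $g$ conjugates $A$. It then acts by $g$ on the multiplicity space of $\Z/p^3$ in each $K_i$. For $n=5$, the last components of $f_1$ and $f_2$ show that $g$ also conjugates $A'$.
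\end{proof}

\subsection{Counting States}

Let $c(N)$ be the number of isomorphism classes of states in which every party holds $N$ qudits. Let $c_{\mathrm{CSS}}(N)\le c(N)$ count the classes which contain a CSS state.

\begin{theorem}
\label{main}
Let $m\ge2$, let $p$ be any prime, and let $D=p^n$. There are finitely many indecomposable $m$-partite stabilizer states, up to local Clifford operators, if and only if $2^mn<16$. More precisely:

1) If $2^mn<16$, then $c(N)$ is bounded by a polynomial in $N$.

2) If $2^mn=16$, then $c_{\mathrm{CSS}}(N)=e^{\Theta(N)}$. If moreover $p$ is odd, then $c(N)=e^{\Theta(N)}$.

3) If $2^mn>16$, then $c_{\mathrm{CSS}}(N)$ and $c(N)$ are both $e^{\Theta(N^2)}$.
\end{theorem}

\begin{proof}
If $2^mn<16$, then $(m,n)$ is $(2,1)$, $(3,1)$, $(2,2)$ or $(2,3)$. There are finitely many indecomposable codes, by Gabriel's theorem in the first two cases and by Corollary \ref{codes} in the others. A code carries finitely many forms, so Proposition \ref{forms} leaves finitely many indecomposable states.

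Whenever there are finitely many indecomposable states, $c(N)$ is bounded by a polynomial. This proves 1), and shows that the ``only if'' statement follows from 2) and 3).

Let $b(N)$ be the number of isomorphism classes of codes with all $V_i$ of rank $N$. By Lemma \ref{systems} and Propositions \ref{upper} and \ref{lower}, we have $b(N)=e^{\Theta(N)}$ if $2^mn=16$, and $b(N)\ge e^{\Omega(N^2)}$ if $2^mn>16$.

We claim that the fibres of the map $C\mapsto H(C)$ on these codes have size $e^{o(N)}$, uniformly. Fix $r\ge1$, and let $q_r$ be the number of indecomposable codes of total rank less than $r$. The code underlying $H(C)$ has total rank $2mN$, so it has at most $2mN/r$ indecomposable summands of total rank at least $r$. Hence it has at most
$$(2mN+1)^{q_r}\,2^{2mN/r}$$
direct summands up to isomorphism, and $C$ is one of them. Since $r$ is arbitrary, the claim follows. Therefore
$$e^{-o(N)}b(N)\le c_{\mathrm{CSS}}(N)\le b(N).$$

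If $p$ is odd, Proposition \ref{forms} gives $c(N)\le2^{2mN}b(2N)$, which completes 2). Finally, a subgroup of $R^{2mN}$ is generated by $2mN$ elements, so $c(N)\le D^{(2mN)^2}$ in all cases. This completes 3).
\end{proof}

\begin{remark}
For general $D$, the function $c(N)$ is the product of the corresponding functions for the prime power factors of $D$. So it has polynomial growth if and only if $m=2$ and no fourth power of a prime divides $D$, or $m=3$ and $D$ is squarefree.
\end{remark}

\begin{remark}
The only use of the hypothesis that $p$ is odd is the square root in Proposition \ref{forms}. We have not proved that $c(N)=e^{O(N)}$ when $p=2$ and $2^mn=16$.
\end{remark}

\subsection{An Example}

Let $m=3$ and $D=p^2$, and give each party one qudit. For an integer $\lambda\not\equiv0,1\pmod p$, consider the code $C_\lambda$ with $V_i=R$ and
$$L=\{(a,\ a+pb,\ a+\lambda pb)\mid a\in R,\ b\in k\}.$$
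Its CSS state is
$$\psi_\lambda=\sum_{a\in R,\ b\in k}|a\rangle\,|a+pb\rangle\,|a+\lambda pb\rangle.$$
Here $L\cong\Z/p^2\oplus\Z/p$. The subgroups $K_1$, $K_2$, $K_3$ and $pL$ are four lines in the socle of $L$, with projective coordinates $0$, $1$, $\lambda$ and $\infty$. So $C_\lambda$ determines $\lambda$ modulo $p$.

The subgroup $L$ has order $p^3$ and is isotropic for the nondegenerate form
$$(\lambda-1)u_1v_1-\lambda u_2v_2+u_3v_3.$$
Hence $C_\lambda^*\cong C_\lambda$, and the code underlying $\psi_\lambda$ is $C_\lambda\oplus C_\lambda$. We obtain $p-2$ states of three qudits, no two of which are related by local Clifford operators.

The filtration of $L$ by its socle defines a model. Its reduction is the complex $P_L\to P_Z$ of projective $B_k$-modules whose differential picks out the fourth line. As $\lambda$ varies, these complexes form a one-parameter family in $D^b(\coh\X(3,3,3))$.

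\end{document}
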